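\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Finding a Real Root with One Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, Random algorithm, Schwarz genus, Real roots of polynomials}

\begin{abstract}
The topological complexity of a computational problem, in the sense of Smale, is the
least number of branchings in an arithmetic algorithm which solves it. We determine it for
the problem of approximating a real root of a real polynomial of odd degree $d$.
Vassiliev showed that it equals $1$ for $d=3$ and $d=5$. We prove that it equals $1$ for
every odd $d\geq 3$, and that the $\eps$-genus of the general real equation of odd degree
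$d\ge3$ equals $2$. In particular, a published lower bound of order $\log_2 d$ for these two
quantities does not hold. One branching even suffices for any finite number of such equations taken
together. The proof constructs a two-valued {\itshape random} algorithm, of the kind introduced by
Farber for motion planning.
\end{abstract}

\maketitle

\section{Introduction}

A root of a polynomial cannot in general be chosen as a continuous function of the
coefficients, even approximately. A program which finds roots by arithmetic operations must
therefore contain conditional statements. S. Smale \cite{Sm} called the least possible number of
these the {\itshape topological complexity} of the problem, and estimated it from below by means
of the genus of a covering, an invariant due to A. Schwarz \cite{Sz}. For the problem of finding
all roots of a complex polynomial of degree $d$, V. Vassiliev \cite{V1} proved that the
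complexity is at most $d-1$, with equality when $d$ is a prime power.

Over the real numbers the situation is different: roots appear and disappear as the
coefficients vary, so that there is no covering to work with. Vassiliev \cite{V2} proved
that the complexity of finding one real root equals $d/2$ for even $d$. For odd $d\geq 3$ he
showed that it is at least $1$, and that it equals $1$ for $d=3$ and $d=5$. The
odd degrees $d\geq 7$ were left open, and the upper bounds known to us for them grow linearly with $d$.
In a later paper \cite{V3} he stated that the complexity grows at least as $\log_2 d$. The same
is stated there for the {\itshape $\eps$-genus}, the least number of open sets which cover the space
of polynomials and carry continuous approximate roots.

In this paper we find both invariants for all odd $d\geq 3$: {\itshape the topological
complexity is $1$ and the $\eps$-genus is $2$}. Thus, for any bound on the coefficients and any
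required accuracy, there are three polynomials $P, A_1, A_2$ in the coefficients such that the program
\begin{equation}\label{program}
\mbox{if $P>0$ then output $A_1$, else output $A_2$}
\end{equation}
always returns an approximate real root.

This contradicts the logarithmic bound of \cite{V3}. Our definitions follow the description in
the abstract of that paper, and our covers exist on the whole space of polynomials, hence on
every part of it. We have compared the statements only, and do not identify the step
of \cite{V3} which is responsible for the discrepancy. The proof below is
elementary and is given in full.

Our method comes from topological robotics. M. Farber \cite{F}, adapting an argument of Schwarz,
showed that a motion planning problem can be solved with $n$ continuous local rules exactly when it
admits a continuous {\itshape $n$-valued random algorithm}. The gain is that a random algorithm
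is a single continuous map, which may be deformed and extended cell by cell. We build a
two-valued random algorithm in this way on a cube which records the signs of a function at the
points of a grid. The spaces of admissible outputs are connected but in general not simply
connected, so one expects obstructions. They can all be removed, because neighbouring roots
are able to merge.

In \S\S\ref{sec:alg}--\ref{sec:random} we recall the definitions. The algorithm is constructed in
\S\S\ref{sec:cube}--\ref{sec:construction}. The main result is stated in \S\ref{sec:main} and
proved in \S\ref{sec:proof}. In \S\ref{sec:asc} we show that methods such as bisection
need at least $(d-1)/2$ branchings.

\section{Root Finding Algorithms}\label{sec:alg}

Throughout the paper $d$ is odd. For $a=(a_1,\dots,a_d)\in\R^d$ put
$$f_a(t)=t^d+a_1t^{d-1}+\dots+a_d.$$
An {\itshape $\eps$-root} of a function $\R\to\R$ is a real number whose distance from some real
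zero of the function is less than $\eps$.

Following \cite{Sm}, an {\itshape algorithm} is a finite rooted tree with the input at the root
and the outputs at the leaves. At a computation node one of the operations $+,-,\times,\div$ is
applied to constants or to numbers obtained earlier. At a branching node one goes left or right
according to whether a number obtained earlier is positive. No admissible input may lead to a division by zero.
A tree with $r$ leaves has $r-1$ branching nodes.

\begin{definition}
The topological complexity $\tau(d)$ is the least integer $k$ with the following property: for
every compact $K\subset \R^d$ and every $\eps>0$ there is an algorithm with at most $k$
branching nodes which computes an $\eps$-root of $f_a$ for each $a\in K$.
\end{definition}

\begin{definition}
The $\eps$-genus $G(d,\eps)$ is the least number of open sets $U_j$ covering $\R^d$ for which there are
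continuous functions $\phi_j:U_j\to\R$ such that $\phi_j(a)$ is an $\eps$-root of $f_a$ for all
$a\in U_j$. We put $G(d)=\sup_{\eps>0}G(d,\eps)$.
\end{definition}

Rescaling the variable $t$ shows that $\tau(d)$ is unchanged if one fixes $K$ to be the unit ball and
lets only $\eps$ vary. The following lower bound is known \cite{V2}; we include the short proof.

\begin{lemma}\label{lower}
For odd $d\geq 3$ one has $\tau(d)\geq 1$ and $G(d)\geq 2$.
\end{lemma}

\begin{proof}
It is enough to show that for small $\eps$ the polynomials
$$(t^3-3t+c)(t^2+1)^{(d-3)/2},\qquad c\in[-3,3],$$
have no $\eps$-root $\phi(c)$ depending continuously on $c$. For small $\eps$ such a function would satisfy
$\phi(-3)>1$, $\phi(3)<-1$ and $|\phi(c)^3-3\phi(c)+c|<1$. There would be $c_1<c_2$ with
$\phi(c_1)=1$ and $\phi(c_2)=-1$. The last inequality then gives $c_1>1$ and $c_2<-1$, a contradiction.
\end{proof}

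\section{Random Algorithms}\label{sec:random}

We adapt the notion of a random path from \cite{F}. Let $W\subset\R^N$ be nonempty.

\begin{definition}
A two-valued random point of $W$ is an ordered formal sum
$$p_1x_1+p_2x_2,\qquad x_j\in W,\quad p_j\geq 0,\quad p_1+p_2=1,$$
in which $x_j$ is disregarded if $p_j=0$. The points $x_j$ with $p_j>0$ are its
states. The set of all two-valued random points of $W$ is denoted by $J(W)$.
\end{definition}

We give $J(W)$ the topology of the join $W\ast W$ as in \cite{Mi}: a map into $J(W)$ is
continuous if and only if, for $j=1,2$, the function $p_j$ is continuous and $x_j$ is
continuous on the open set where $p_j>0$. If $W'\subset W$ then $J(W')$ is a subspace of $J(W)$.
A homotopy $r_t:W\to W$ induces a homotopy of $J(W)$, which applies $r_t$ to the states and
keeps the probabilities. We write $[x]$ for the random point with $p_1=1$ and $x_1=x$.

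\begin{lemma}\label{connected}
The space $J(W)$ is path-connected.
\end{lemma}

\begin{proof}
By changing the probabilities we join any random point to a point of the form $[x]$. In the same
way $[x]=1x+0x'$ is joined to $0x+1x'=0x'+1x'$, and this is joined to $1x'+0x'=[x']$.
\end{proof}

A {\itshape two-valued random algorithm} on a space $X$ is a continuous map $\sigma:X\to J(\R^N)$.
It determines two open sets $\{p_j>0\}$ which cover $X$ and carry the continuous
maps $x_j$. It also determines a program of the form (\ref{program}), by polynomial approximation
as in \cite{V1}.

\begin{lemma}\label{weierstrass}
Let $K\subset\R^D$ be compact, let $\sigma:K\to J(\R^N)$ be continuous and let $\delta>0$. There are a polynomial
$P:\R^D\to\R$ and polynomial maps $A_1,A_2:\R^D\to\R^N$, with rational coefficients, such that for
every $a\in K$ the output of (\ref{program}) is at distance less than $\delta$ from a state of $\sigma(a)$.
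\end{lemma}

\begin{proof}
Write $\sigma=p_1x_1+p_2x_2$. The set $K_j=\{p_j\geq 1/3\}$ is compact and $x_j$ is continuous on
it. By the Weierstrass theorem we may choose $A_j$ with $|A_j-x_j|<\delta$ on $K_j$, and $P$ with
$|P-(p_1-p_2)|<1/3$ on $K$. If $P(a)>0$ then $p_1(a)-p_2(a)>-1/3$, so $a\in K_1$. If $P(a)\le 0$ then
$p_1(a)-p_2(a)<1/3$, so $a\in K_2$.
\end{proof}

\section{The Cube of Signs}\label{sec:cube}

Let $Q$ be the set of all sequences $y=(y_0,y_1,y_2,\dots)$ of numbers in $[-1,1]$ such that
$y_0=-1$ and $y_i=1$ for all sufficiently large $i$. One should think of $y_i$ as the sign of a
function near the $i$-th point of a grid, with an intermediate value when the sign is not constant there.
Let $\ell_y:[0,\infty)\to[-1,1]$ be the function which is affine on each segment $[i,i+1]$ and
satisfies $\ell_y(i)=y_i$. Put
$$W(y)=\{s\geq 0:\ |\ell_y(s)|<1\}.$$
This nonempty set marks the places where the signs guarantee that a zero is near.

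A {\itshape vertex} of $Q$ is a sequence $v\in Q$ with all $v_i=\pm1$. The set $W(v)$ is the union of
the open intervals $(i,i+1)$, $i\geq 0$, for which $v_i\neq v_{i+1}$. For a vertex $v$ and a finite set
$Z$ of positive integers we have the {\itshape face}
$$Q(v,Z)=\{y\in Q:\ y_i=v_i\mbox{ for all }i\notin Z\},$$
a cube of dimension $|Z|$. A map defined on $Q$ is called continuous if it is continuous on every face.
Put
$$W(v,Z)=W(v)\cup\bigcup_{i\in Z}(i-1,i+1).$$
The only integers in $W(v,Z)$ are the elements of $Z$. Looking at each segment $[i,i+1]$
separately, we see that
\begin{equation}\label{carrier}
\begin{array}{ll}
W(y)\subset W(v,Z)&\mbox{for all $y\in Q(v,Z)$},\\[2pt]
W(y)= W(v,Z)&\mbox{for $y$ in the relative interior of $Q(v,Z)$}.
\end{array}
\end{equation}

We order the vertices as in the reflected binary (Gray) code. Put
$$D(v)=\{i\geq 1:\ v_i\neq v_{i+1}\},\qquad h(v)=\sum_{i\in D(v)}2^i,\qquad Q_v=Q(v,D(v)).$$
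We call $h(v)$ the {\itshape height} of $v$.

\begin{lemma}\label{order}
{\rm (a)} Every vertex $v'\neq v$ of the face $Q_v$ satisfies $h(v')<h(v)$.

{\rm (b)} Every face has a vertex $v$ such that the face is contained in $Q_v$.
\end{lemma}

\begin{proof}
(a) Let $i$ be the largest index with $v'_i\neq v_i$. Then $i\in D(v)$ and $i\notin D(v')$, while
$D(v)$ and $D(v')$ have the same elements greater than $i$. Since $2^i>\sum_{1\le l<i}2^l$, the claim follows.

(b) Let $Z$ be the set of free coordinates of the face. The coordinates $v_i$ with $i\notin Z$
are prescribed. Define the others by $v_i=-v_{i+1}$, running through $Z$ in decreasing order. Then
$Z\subset D(v)$.
\end{proof}

The next lemma says that the enlargement of $W$ caused by freeing a coordinate $i\in D(v)$
can be undone by a deformation, provided that no later coordinate is free. Let $o(v)$ denote the midpoint of
the leftmost interval of $W(v)$.

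\begin{lemma}\label{slide}
Let $i\in D(v)$ and $D_i=\{l\in D(v): l<i\}$. There is a homotopy $r_t$, $t\in[0,1]$, of the space
$W(v,D_i\cup\{i\})$ into itself such that $r_0$ is the identity, $r_t$ fixes $o(v)$, and for
every $Z\subset D_i$
$$r_t\bigl(W(v,Z\cup\{i\})\bigr)\subset W(v,Z\cup\{i\}),\qquad
r_1\bigl(W(v,Z\cup\{i\})\bigr)\subset W(v,Z).$$
\end{lemma}

\begin{proof}
Define an interval $T\subset(i-1,i+1)$ and a point $c\in T$ by
$$
\begin{array}{lll}
T=[\,i-\frac12,\ i+1),& c=i-\frac12, &\mbox{if } v_{i-1}\neq v_i,\\[4pt]
T=(i-1,\ i+1),& c=i+\frac12, &\mbox{if } v_{i-1}= v_i.
\end{array}
$$
In both cases $c\in W(v)$; in the second case this is because $i\in D(v)$. Put $r_t(s)=(1-t)s+tc$ for $s\in T$ and $r_t(s)=s$ for
$s\notin T$.

The point $i+1$ does not belong to $W(v,D_i\cup\{i\})$. In the second case neither does
$i-1$, since $i-1\notin D(v)$. In the first case the left end of $T$ is $c$, where the two
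formulae agree. Hence the homotopy is continuous.

Points move only inside $T$, which is contained in $W(v,Z\cup\{i\})$. This gives the first inclusion.
The set $(i-1,i+1)\setminus T$ is contained in $W(v)$ in the first case and is empty in the second.
Hence $W(v,Z\cup\{i\})\setminus T\subset W(v,Z)$. Together with $r_1(T)=\{c\}$ this gives the
second inclusion.

Finally $o(v)$ is the least half-integer in $W(v)$, so $o(v)\leq c$. The only half-integer of $T$
less than $c$ is $i-\frac12$ in the second case, and it is not in $W(v)$. Thus either $o(v)=c$ or
$o(v)\notin T$, and $o(v)$ is fixed.
\end{proof}

\section{A Deformation Lemma}\label{sec:deform}

Let $E$ be a finite linearly ordered set, and for $e\in E$ let $E_e$ be the set of elements less
than $e$. Suppose that to each $Z\subset E$ there is assigned a subspace $C(Z)$ of a fixed
topological space, and that $C(Z')\subset C(Z)$ whenever $Z'\subset Z$. Let $\Delta$ be the simplex with
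vertex set $E$. For $w\in\Delta$ let $\supp w\subset E$ be the set of vertices at which the barycentric
coordinate of $w$ is positive. A continuous map $g:\Delta\to C(E)$ is {\itshape admissible} if
$$g(w)\in C(\supp w)\qquad\mbox{for all }w\in\Delta.$$
Equivalently, $g$ sends the closed face spanned by any $Z$ into $C(Z)$. A homotopy is admissible if it
consists of admissible maps.

\begin{lemma}\label{deform}
Suppose that $C(\emptyset)$ is path-connected, and let $o\in C(\emptyset)$. Suppose that for each
$e\in E$ there is a homotopy $r^e_t$ of $C(E_e\cup\{e\})$ into itself such that $r^e_0$ is the identity,
$r^e_t(o)=o$, and for every $Z\subset E_e$
\begin{equation}\label{hyp}
r^e_t\bigl(C(Z\cup\{e\})\bigr)\subset C(Z\cup\{e\}),\qquad
r^e_1\bigl(C(Z\cup\{e\})\bigr)\subset C(Z).
\end{equation}
Then every admissible map is admissibly homotopic to the constant map with value $o$.
\end{lemma}

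\begin{proof}
We use induction on $|E|$; for $E=\emptyset$ the simplex is empty and there is nothing to prove.
Let $e$ be the largest element of $E$, let $\Delta'$ be the face opposite to $e$, and let $g$ be
admissible. We deform $g$ in four steps.

{\itshape Step 1.} The sets $C(Z)$, $Z\subset E_e$, satisfy the hypotheses of the lemma. By
induction, $g|_{\Delta'}$ is admissibly homotopic to the constant $o$. Extend this homotopy over the
other faces of $\Delta$ in order of increasing dimension. For the face $S$ spanned by $Z$, do
this by composing with a retraction of $S\times[0,1]$ onto
$S\times\{0\}\cup\partial S\times[0,1]$. The values already given on the latter set lie in
$C(Z)$, so the extension is admissible. We may therefore assume that $g$ equals $o$ on $\Delta'$.

{\itshape Step 2.} The homotopy $r^e_t\circ g$ is admissible. Indeed, on $\Delta'$ it is constantly
equal to $o$, and if $e\in\supp w$ then the first inclusion in (\ref{hyp}) applies. By the second inclusion, the
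resulting map $g'=r^e_1\circ g$ satisfies the stronger condition
\begin{equation}\label{stronger}
g'(w)\in C(\supp w\setminus\{e\})\qquad\mbox{for all }w\in\Delta.
\end{equation}

{\itshape Step 3.} Consider the homotopy $g'((1-t)w+te)$. The support of $(1-t)w+te$ is contained in
$\supp w\cup\{e\}$, so by (\ref{stronger}) this homotopy is admissible. It ends at the constant
map with value $g'(e)$, and $g'(e)\in C(\emptyset)$, again by (\ref{stronger}).

{\itshape Step 4.} A path from $g'(e)$ to $o$ in $C(\emptyset)$ gives an admissible homotopy
through constant maps.
\end{proof}

\section{A Random Algorithm on the Cube}\label{sec:construction}

\begin{theorem}\label{cube}
There is a continuous map $g:Q\to J(\R)$ such that $g(y)\in J(W(y))$ for all $y\in Q$.
More generally, for every $N\geq1$ there is a map $g:Q^N\to J(\R^N)$, continuous on every product
of faces, such that
$$g(y^1,\dots,y^N)\in J\bigl(W(y^1)\times\dots\times W(y^N)\bigr).$$
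\end{theorem}

\begin{proof}
Let first $N=1$. There are finitely many vertices of each height. List all vertices in order of
nondecreasing height. We define $g$ on the faces $Q_v$ one after another in this order, so that it is
continuous on each of them and satisfies $g(y)\in J(W(y))$. By Lemma \ref{order}(b) this will prove the claim.

Consider a vertex $v$. The coordinates $u_i=|y_i-v_i|/2$, $i\in D(v)$, identify $Q_v$ with the cube
$[0,1]^{D(v)}$, and $v$ with the origin. Write $\supp u=\{i:u_i>0\}$. Let
$$B=\{u:\ u_i=1\mbox{ for some }i\}$$
be the union of the faces of $Q_v$ which do not contain $v$.

We claim that $B$ is exactly the part of $Q_v$ on which $g$ is already defined. By Lemma \ref{order}(b),
a face in $B$ lies in $Q_{v'}$ for one of its vertices $v'$, and $h(v')<h(v)$ by Lemma
\ref{order}(a). So $g$ is defined and continuous on $B$. A point $u\in Q_v\setminus B$ lies in the
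relative interior of $Q(v,\supp u)$, so every face containing $u$ contains $v$. If $u\in Q_{v'}$ with
$v'\neq v$, then $h(v')>h(v)$ by Lemma \ref{order}(a), and $v'$ comes later in the list. This proves the claim.

If $D(v)=\emptyset$, put $g(v)=[o(v)]$. Otherwise the radial projection $u\mapsto u/\sum u_i$ is a
homeomorphism of $B$ onto the simplex $\Delta$ with vertex set $E=D(v)$, and it preserves
supports. Put
$$C(Z)=J(W(v,Z)),\qquad o=[o(v)].$$
Each $u\in B$ lies in the face $Q(v,\supp u)$. By the first line of (\ref{carrier}), the map $g|_B$ is therefore
admissible. The space $C(\emptyset)$ is path-connected by Lemma \ref{connected}, and the homotopies of
Lemma \ref{slide}, applied to the states, satisfy (\ref{hyp}). By Lemma \ref{deform} there is an
admissible homotopy $g_t:B\to J(\R)$ with $g_0\equiv o$ and $g_1=g|_B$. Define
$$g(tu)=g_t(u),\qquad u\in B,\quad t\in[0,1].$$
Since $Q_v$ is the cone over $B$ with apex $v$, this is a continuous extension of $g|_B$ to $Q_v$.
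At the apex its value is $o\in J(W(v))$. For $0<t<1$ the point $y=tu$ lies in the relative interior of
$Q(v,\supp u)$, and the second line of (\ref{carrier}) gives
$$g(y)\in C(\supp u)=J(W(y)).$$
This completes the construction for $N=1$.

For arbitrary $N$, a vertex of $Q^N$ is a tuple $v=(v^1,\dots,v^N)$ of vertices of $Q$. Put
$$h(v)=\sum_\nu h(v^\nu),\qquad Q_v=\prod_\nu Q_{v^\nu},\qquad D(v)=\{(\nu,i):\ i\in D(v^\nu)\},$$
and order $D(v)$ lexicographically. For $Z\subset D(v)$ let $Z^\nu=\{i:(\nu,i)\in Z\}$, and put
$$W(v,Z)=\prod_\nu W(v^\nu,Z^\nu),\qquad o(v)=(o(v^1),\dots,o(v^N)).$$
Also put $W(y)=\prod_\nu W(y^\nu)$. Then (\ref{carrier}) and Lemma \ref{order} remain true, since they hold in
each factor. For $e=(\nu,i)$, apply the homotopy of Lemma \ref{slide} in the $\nu$-th factor and the
identity in the others. If $Z\subset E_e$, then all elements of $Z^\nu$ are less than $i$, so
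(\ref{hyp}) holds. With this notation the construction above applies word for word.
\end{proof}

The second state of the random algorithm is needed at one place only, namely Step 4 of Lemma
\ref{deform}. There it allows the output to pass from one interval of $W(v)$ to another.

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{main}
For every odd $d\geq3$ one has
$$\tau(d)=1,\qquad G(d)=2.$$
Moreover, let $d_1,\dots,d_N$ be odd, let $K\subset\R^{d_1}\times\dots\times\R^{d_N}$ be compact and let
$\eps>0$. Then there is a program of the form (\ref{program}), where $P$ and the components of $A_1,A_2$ are
polynomials with rational coefficients, which for each $(a^1,\dots,a^N)\in K$ outputs
$\eps$-roots of all the polynomials $f_{a^1},\dots,f_{a^N}$.
\end{theorem}

Very little about polynomials is used in the proof. We deduce Theorem \ref{main} from the following
intermediate value theorem with parameters.

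\begin{theorem}\label{ivt}
Let $X$ be a topological space and let $F_1,\dots,F_N:X\times\R\to\R$ and $R:X\to(0,\infty)$ be
continuous. Suppose that for all $x\in X$ and all $\nu$
\begin{enumerate}
\item[(a)] $F_\nu(x,t)<0$ for $t\leq -R(x)$ and $F_\nu(x,t)>0$ for $t\geq R(x)$;
\item[(b)] the function $F_\nu(x,\cdot)$ does not vanish identically on any open interval.
\end{enumerate}
Then for every $\eps>0$ there is a two-valued random algorithm $\sigma:X\to J(\R^N)$ such that, for
every $x$ and $\nu$, the $\nu$-th coordinate of each state of $\sigma(x)$ is an $\eps$-root of $F_\nu(x,\cdot)$.
\end{theorem}

No assumption is made on the dimension of $X$ or on the number of zeros.

\section{Proof of Theorems \ref{main} and \ref{ivt}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{ivt}]
Put $\eta=\eps/2$ and introduce the grid coordinate
$$\theta_x(s)=-R(x)+\eta(s-1).$$
Let $F$ be one of the functions $F_\nu$. For $i=0,1,2,\dots$ define
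$$y_i(x)=\frac{\int_{i-1/2}^{i+1/2}F(x,\theta_x(s))\,ds}{\int_{i-1/2}^{i+1/2}|F(x,\theta_x(s))|\,ds}.$$
By (b) the denominator is positive, so $y_i:X\to[-1,1]$ is continuous. By (a) we have $y_0(x)=-1$, and
$y_i(x)=1$ for $i\geq 2R(x)/\eta+3/2$. Thus $y(x)\in Q$. Since $R$ is locally bounded, every point
of $X$ has a neighbourhood which $y$ maps continuously into a single face of $Q$.

We claim that $\theta_x(s)$ is an $\eps$-root of $F(x,\cdot)$ for every $s\in W(y(x))$. Choose an integer $i\geq0$ with
$s\in[i,i+1]$. If $F(x,\theta_x(\cdot))$ had no zero on $[i-\frac12,i+\frac32]$, it would have constant
sign there. Then $y_i(x)=y_{i+1}(x)=\pm1$ and $|\ell_{y(x)}(s)|=1$, contrary to the choice of $s$.
Hence $F(x,\cdot)$ has a zero at distance at most $3\eta/2<\eps$ from $\theta_x(s)$.

Let $y^1,\dots,y^N:X\to Q$ be the maps obtained in this way from $F_1,\dots,F_N$, and let $g$ be the map of
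Theorem \ref{cube}. The random point $g(y^1(x),\dots,y^N(x))$ depends continuously on $x$. Applying
$\theta_x$ to every coordinate of its states, we obtain the required $\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X=\R^{d_1}\times\dots\times\R^{d_N}$, and for $x=(a^1,\dots,a^N)$ put
$$F_\nu(x,t)=f_{a^\nu}(t),\qquad R(x)=1+\sum_{\nu,i}|a^\nu_i|.$$
For $|t|\geq R(x)$ the sign of $f_{a^\nu}(t)$ is that of $t^{d_\nu}$, and $d_\nu$ is odd. So condition
(a) holds, and (b) is clear. Apply Theorem \ref{ivt} with accuracy $\eps/2$, and then Lemma
\ref{weierstrass} with $\delta=\eps/2$. This gives the required program. For $N=1$ we obtain
$\tau(d)\leq1$. In the same case the open sets $\{p_1>0\}$ and $\{p_2>0\}$ cover $\R^d$ and carry the continuous
$\eps$-roots $x_1$ and $x_2$, so $G(d)\leq 2$. Lemma \ref{lower} gives the opposite inequalities.
\end{proof}

\section{Ascending Roots}\label{sec:asc}

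Call a real root $\xi$ of $f_a$ {\itshape ascending} if $f_a'(\xi)\geq0$. The smallest and the
largest real roots are ascending. So is the root to which bisection converges, when it is started on an
interval containing all real roots. The next theorem shows that none of these choices can lead to
Theorem \ref{main}. Its proof combines Smale's passage from algorithms to open covers \cite{Sm}
with the classical covering argument for a simplex.

\begin{theorem}\label{asc}
Let $d=2k+1$. There is a compact set $K\subset\R^d$ such that every algorithm which approximates an
ascending root of $f_a$ with error less than $1/2$, for all $a\in K$, has at least $k$ branching nodes.
\end{theorem}

\begin{proof}
For a point $\lambda=(\lambda_0,\dots,\lambda_k)$ of the standard simplex $\Delta^k$ put
$$z_i=\lambda_i-\frac1{2k+2},\qquad b_i=\max(z_i,0),\qquad c_i=\max(-z_i,0).$$
Since $\sum z_i=1/2$, the number $b=\sum b_i$ is positive. Let $K$ be the set of coefficient vectors of the monic polynomials
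$$q_\lambda(t)=\frac1b\sum_{i=0}^k b_i\,(t-i)\prod_{j\neq i}\bigl((t-j)^2+c_j\bigr),
\qquad\lambda\in\Delta^k.$$
Outside the finite set $I_\lambda=\{i:z_i\geq0\}$ we have
$$q_\lambda(t)=\frac1b\prod_{j=0}^k\bigl((t-j)^2+c_j\bigr)\cdot\sum_{i:\,b_i>0}\frac{b_i}{t-i},$$
where the product is positive and the sum has negative derivative. Hence all ascending roots of
$q_\lambda$ belong to $I_\lambda$. In particular each of them is an integer $i$ with $\lambda_i>0$.

Suppose that the algorithm has $r$ leaves. The arithmetic operations on the path to the $l$-th leaf define a
continuous function $\phi_l$ on the open set $O_l\subset\Delta^k$ where they involve no division by zero. Put
$$V_i=\bigcup_{l=1}^r\{\lambda\in O_l:\ \lambda_i>0,\ |\phi_l(\lambda)-i|<1/2\}.$$
These open sets cover $\Delta^k$. A subordinate partition of unity is a map $\Delta^k\to\Delta^k$ which
sends every face into itself. Such a map is homotopic to the identity as a map of the pair $(\Delta^k,\partial\Delta^k)$, and
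is therefore onto. A point which is sent to the barycentre lies in all the $k+1$ sets $V_i$. At this
point each leaf accounts for at most one index $i$. Hence $r\geq k+1$.
\end{proof}

\section{Conclusion}

Together with Vassiliev's theorem for even degrees \cite{V2}, Theorem \ref{main} determines the
topological complexity of finding one real root of a real polynomial in every degree $d\geq2$: it is $d/2$ if
$d$ is even and $1$ if $d$ is odd. In the odd case it depends neither on the degree nor on the number of
equations which are solved together.

Topological complexity does not count arithmetic operations, and we give no useful bound for
the degrees of $P$, $A_1$ and $A_2$. They depend on $d$, on the compact set of inputs and on the accuracy.

By Theorem \ref{asc}, for odd $d\geq5$ the minimal number of branchings is attained only by algorithms
which, for some inputs, return a root at which the polynomial is decreasing.

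\end{document}
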